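\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Lpsi}[1]{\mathcal{L}_\psi(#1)}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ggeom}{G_{\mathrm{geom}}}
\newcommand{\Garith}{G_{\mathrm{arith}}}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Tr}{Tr}
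\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\title[Monodromy of constrained Kloosterman families]{Monodromy of Linearly Constrained Kloosterman Families: A Short Proof by Additive Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L05, 14F20; Secondary 11T23}
\keywords{Kloosterman sums, weights, Swan conductors, monodromy groups}

\begin{document}

\begin{abstract}
In odd characteristic $p$, the sums of $\psi_q(u_1^{-1}+\cdots+u_n^{-1})$ over the hyperplanes $h_1u_1+\cdots+h_nu_n=-\lambda$ are governed by a pure lisse sheaf $\mathcal W_n$ on $\mathbb G_m^n$. Ebadi computed the determinant of $\mathcal W_n$ and proved that its geometric and normalized arithmetic monodromy groups are $\{g:\det(g)^p=1\}$. We give a short proof of this theorem for all $n\ge2$ and all odd $p$. One orthogonality identity evaluates the additively twisted sums of $\mathcal W_n$ along a coordinate line in terms of $\mathcal W_{n-1}$. By Deligne's theory of weights, it yields the local monodromy at both ends of the line and the exact determinant. The required bound for the fourth moment reduces to the fact that two numbers are determined by their sum and product. The proof uses no local Fourier transform, middle convolution or cubic surface.
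\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an odd prime $p$, a nontrivial character $\psi$ of $(\Fp,+)$ and $\lambda\in\Fp^\times$. We write $q$ for a power of $p$, and set $\psi_q=\psi\circ\Tr_{\Fq/\Fp}$ and $S_n=\Gm^n$ over $\Fp$. The linearly constrained Kloosterman sum attached to $h\in S_n(\Fq)$ is
\[
\Sigma_n(h)=\sum_{u\in Y_h(\Fq)}\psi_q(f(u)),\qquad
Y_h=\Big\{u\in\Gm^n:\sum_ih_iu_i=-\lambda\Big\},\qquad f(u)=\sum_iu_i^{-1}.
\]
Ebadi \cite{E1} described the cohomology of these sums and determined the determinant and the monodromy groups of its part of top weight. Our purpose is a simpler proof of the latter result, which is Theorem~\ref{thmD} below. We also prove the theorems that lead up to it and the equidistribution law that follows from it. All five statements are due to Ebadi.

The numerical data are
\[
r(n)=2^n-\binom n{\lfloor n/2\rfloor},\qquad m_{n,k}=\binom nk-\binom n{k-1},\qquad c_n(q)=\sum_{1\le k\le n/2}m_{n,k}q^{k-1},
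\]
where $\binom nk=0$ for $k<0$. Cohomology is always taken over $\Fpbar$, and $n\ge2$ in this introduction.

\begin{mainthm}[{\cite[Theorem A]{E1}}]\label{thmA}
For $h\in S_n(\Fq)$, the only nonzero group $H^i_c(Y_h,\Lpsi f)$ is the one with $i=n-1$, and it has dimension $2^n-1$. Among its Frobenius eigenvalues, $r(n)$ have weight $n-1$. The others are the $q^{k-1}$, $1\le k\le n/2$, with multiplicities $m_{n,k}$. Hence $|(-1)^{n-1}\Sigma_n(h)-c_n(q)|\le r(n)q^{(n-1)/2}$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem B]{E1}}]\label{thmB}
The spaces $H^{n-1}_c(Y_h,\Lpsi f)(-1)$ are the stalks of a lisse sheaf $\mathcal G_n$ on $S_n$. The graded pieces of its weight filtration are the sheaves $\Qlb(-k)^{\oplus m_{n,k}}$, $1\le k\le n/2$, and a lisse quotient $\W_n$ of rank $r(n)$, pure of weight $n+1$. The trace of Frobenius on $\W_n$ at $h\in S_n(\Fq)$ is
\[
A_n(h)=q\big((-1)^{n-1}\Sigma_n(h)-c_n(q)\big).
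\]
\end{mainthm}

For $c\in S_{n-1}(\Fpbar)$ let $C_c=\{(x,c):x\in\Gm\}\subset S_n$. Put $\kappa_{n-2k}=m_{n-1,k}$ for $0\le k\le(n-1)/2$, and $\kappa_j=0$ for the remaining $j\ge1$.

\begin{mainthm}[{\cite[Theorem C(i)--(iii)]{E1}}]\label{thmC}
Let $F=\W_n|_{C_c}$.
\begin{enumerate}[(i)]
\item At $0$ the sheaf $F$ is tame and unipotent. Its Jordan blocks there are $r(n-1)$ of size $2$ and $\kappa_1$ of size $1$.
\item At $\infty$ its local monodromy is $U\oplus(\Lpsi{-x/\lambda}\otimes X)$. Here $U$ is unipotent, with $\kappa_j$ blocks of size $j-2$ for each $j\ge3$, and $X$ has dimension $2^{n-1}$ and slopes $<1$. Thus $\Swan_\infty(F)=2^{n-1}$.
\item The sheaf $\det F\otimes\Lpsi{2^{n-1}x/\lambda}$ is geometrically constant.
\end{enumerate}
\end{mainthm}

Let $\alpha^{\deg}$ denote the geometrically constant sheaf of rank one on which $\Frob_p$ acts by $\alpha$. The main theorem is the following.

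\begin{mainthm}[{\cite[Theorem E]{E1}}]\label{thmD}
Put $\sigma_n(h)=-2^{n-1}\lambda^{-1}(h_1+\cdots+h_n)$.
\begin{enumerate}[(i)]
\item We have $\det\W_n\cong\Lpsi{\sigma_n}\otimes\big(p^{(n+1)r(n)/2}\big)^{\deg}$. For $h\in S_n(\Fq)$, the eigenvalues of weight $n-1$ in Theorem~\ref{thmA} have product $q^{(n-1)r(n)/2}\psi_q(\sigma_n(h))$, and
\[
\det\big(\Frob_q\mid H^{n-1}_c(Y_h,\Lpsi f)\big)=q^{(n-2)2^{n-1}+1}\,\psi_q(\sigma_n(h)).
\]
\item $\Ggeom(\W_n)=\{g\in\GL_{r(n)}(\Qlb):\det(g)^p=1\}$.
\item The sheaf $\W_n^0=\W_n\otimes\big(p^{-(n+1)/2}\big)^{\deg}$ is pure of weight $0$, and $\Garith(\W_n^0)=\Ggeom(\W_n)$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[{\cite[Theorem F]{E1}}]\label{thmE}
When $q$ tends to infinity through powers of $p$, the distribution of the numbers $q^{-(n+1)/2}A_n(h)$, $h\in S_n(\Fq)$, tends to that of $\Tr g$ for Haar measure on $K_n=\{g\in\mathrm U(r(n)):\det(g)^p=1\}$. The distribution of their absolute values tends to that of $|\Tr g|$ on $\mathrm{SU}(r(n))$.
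\end{mainthm}

\subsection*{On the proofs}
Take $\lambda=1$. The Fourier transform of a Kloosterman sum is a single exponential. From this one gets, for $a\ne0,1$,
\begin{equation}\label{eq:intro}
-\sum_{x\in\Fq^\times}\psi_q(ax)A_n(x,c)=A_{n-1}(c)+\kappa_1q^{(n+1)/2}+q\,A_{n-1}\Big(\frac{ac}{a-1}\Big),
\end{equation}
and there is a similar formula for $a=0$. The right-hand side displays the Frobenius eigenvalues on $H^1_c(\Gm,F\otimes\Lpsi{ax})$, and we use them three times. Their \emph{number} is a sum of Swan conductors and controls the slopes of $F$ at $\infty$. Their \emph{weights} give the Jordan blocks of $F$. Their \emph{values} give the determinant of Frobenius at $x=0$ in terms of $\det\W_{n-1}$. Theorems~\ref{thmC} and~\ref{thmD}(i) follow together.

For the monodromy group we then need only an upper bound for the fourth moment. By homogeneity and positivity, it suffices to bound the correlations of four Kloosterman sums whose dilations satisfy $t_1+t_2=t_3+t_4$. A large correlation forces $\sqrt{t_1}+\sqrt{t_2}=\sqrt{t_3}+\sqrt{t_4}$ for some choice of roots, and the two equations imply $\{t_1,t_2\}=\{t_3,t_4\}$.

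\subsection*{Logical structure}
Beyond the formalism of $\ell$-adic cohomology, we use Deligne's theorems on weights, semicontinuity and equidistribution, two general facts on slopes, and the basic properties of the Kloosterman sheaf. They are stated in Section~\ref{sec:prelim}. No result of \cite{E1,E2,E3} is assumed. Two auxiliary results of \cite{E1}, the moment formulas \cite[Theorem~D]{E1} and the identification of $F$ with a middle convolution \cite[Theorem~C(iv)]{E1}, are neither needed nor reproved.

\subsection*{Relation to other work}
The proof in \cite{E1} obtains the local monodromy from Laumon's local Fourier transforms and from Rojas-Le\'on's product formula for middle convolution. It passes from lines to the torus by Kummer and Artin--Schreier theory, finds the constant in the determinant through vanishing cycles, and computes the fourth moment from plane sections of the Cayley cubic. Other derivations of the determinant, using stationary phase along rays, are given in \cite{E2} and \cite{E3}. For odd $p$ and $n\ge3$, both of these papers import the unipotence in Theorem~\ref{thmC}(i) from \cite{E1}, and both rely on the Cayley cubic for the monodromy group.

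Several of our ingredients come from earlier work. Section~\ref{sec:family} is a condensed form of the argument of \cite[\S\S4--5]{E1}. Also from \cite{E1} are the plan of finding the determinant by induction at $x=0$, the factorization of the fourth moment over the coordinates, and the separate treatment of $n=2$. Euler characteristics are used to compute conductors on coordinate lines in \cite{E1,E2}, and those of additive twists along rays are computed in \cite{E3}. Reading Jordan blocks from weights is the method of Deligne and Katz \cite[Ch.~7]{GKM}; it enters \cite{E1} through the product formula. The passage from a fourth moment to $\SL_r$ is Larsen's alternative \cite{Larsen}. Correlations are bounded as in \cite{FKM}, and the use of additive relations among wild characters goes back to Katz \cite[Ch.~7]{ESDE}. Our contribution is the deduction of the local monodromy and the determinant from~\eqref{eq:intro}, together with the short moment bound.

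\subsection*{Organization}
After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:family} proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:boundary} proves Theorems~\ref{thmC} and~\ref{thmD}(i). Section~\ref{sec:moment} bounds the fourth moment, and Section~\ref{sec:monodromy} completes the proofs.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
The substitution $h\mapsto h/\lambda$ reduces every statement to the case $\lambda=1$, which we assume from now on. We fix a prime $\ell\ne p$ and an isomorphism $\Qlb\cong\mathbb C$. Frobenius means geometric Frobenius, and an eigenvalue of $\Frob_q$ has weight $w$ if its absolute value is $q^{w/2}$. Eigenvalues and slopes are counted with multiplicity. The map $x\mapsto bx$ is denoted by $[\times b]$.

For a lisse sheaf $F$ on $\Gm$ over $\Fq$ and $z\in\{0,\infty\}$, let $F(z)$ be the generic stalk, with the action of the decomposition group at $z$ and of its inertia subgroup $I_z$. Its \emph{unipotent part} is the largest subrepresentation on which $I_z$ acts unipotently; this part is tame. Recall that $H^0_c(\Gm,F)=0$, that $H^2_c(\Gm,F)(1)$ is the space of geometric coinvariants, and that $\chi_c(\Gm,F)=-\Swan_0(F)-\Swan_\infty(F)$ (Grothendieck--Ogg--Shafarevich).

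\subsection{Deligne's theorems}
In (D1)--(D4), $F$ is a lisse sheaf, pure of weight $w$, on a smooth geometrically connected variety $Z$ of dimension $d$ over a finite field.
\begin{enumerate}[(D1)]
\item For a morphism of varieties $\pi\colon Z\to Z'$, the sheaf $R^i\pi_!F$ is mixed of weights $\le w+i$ \cite[3.3.1]{Weil2}. The group $H^{2d}_c(Z,F)$, being the coinvariants twisted by $(-d)$, is pure of weight $w+2d$.
\item The sheaf $F$ is geometrically semisimple, and $\Ggeom(F)^0$ is a semisimple group. A mixed lisse sheaf on $Z$ has a filtration by lisse subsheaves whose graded pieces are pure of increasing weights \cite[3.4.1, 1.3.9]{Weil2}.
\item Let $Z=\Gm$ over $\Fq$, with inclusion $\iota\colon\Gm\to\mathbb P^1$. Then $H^1(\mathbb P^1,\iota_*F)$ is pure of weight $w+1$ \cite[3.2.3]{Weil2}. The Frobenius eigenvalues on $F(z)^{I_z}$ correspond bijectively to the Jordan blocks of the unipotent part of $F(z)$, a block of size $j$ giving an eigenvalue $\beta$ of weight $w+1-j$. The eigenvalues of a lift of Frobenius on the unipotent part form the strings $\beta,q\beta,\dots,q^{j-1}\beta$, one for each block \cite[1.6.14, 1.8.4]{Weil2}.
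\item If $w=0$ and $\Garith(F)=\Ggeom(F)$, then the semisimplified Frobenius classes at the points of $Z(\Fq)$ equidistribute, as $q\to\infty$, in the conjugacy classes of a maximal compact subgroup of $\Ggeom(F)(\mathbb C)$ \cite[3.5.3]{Weil2}, \cite[9.2.6]{KS}.
\item Let $\mathcal N$ be lisse on $\Gm\times Z$, with projection $\pr$ to $Z$. If $\Swan_0+\Swan_\infty$ takes the same value on the fibres over all closed points of $Z$, then the sheaves $R^i\pr_!\mathcal N$ are lisse \cite[2.1.1, 2.1.2]{Laumon}.
\end{enumerate}

The next lemma turns the value of a complete sum into local information.

\begin{lemma}\label{lem:read}
Let $F$ be lisse on $\Gm$ over $\Fq$ and pure of weight $w$.
\begin{enumerate}[(i)]
\item Suppose that $H^2_c(\Gm,F)=0$. Then $H^1_c(\Gm,F)$ has dimension $\Swan_0(F)+\Swan_\infty(F)$. Its part of weights $\le w$ is the Frobenius module $F(0)^{I_0}\oplus F(\infty)^{I_\infty}$, and its other eigenvalues have weight $w+1$.
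\item Suppose that there are nonzero numbers $\beta_1,\dots,\beta_e$ such that
\[
-\sum_{x\in\mathbb F_{q^m}^\times}\Tr(\Frob_{q^m}\mid F_x)=\beta_1^m+\cdots+\beta_e^m\qquad\text{for all }m\ge1.
\]
Then $H^2_c(\Gm,F)=0$, and the $\beta_i$ are the eigenvalues of $\Frob_q$ on $H^1_c(\Gm,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The dimension is given by the Euler characteristic. As $F$ is geometrically semisimple and has no coinvariants, $H^0(\Gm,F)=0$. The inclusion $\iota_!F\subset\iota_*F$ therefore gives an exact sequence
\[
0\to F(0)^{I_0}\oplus F(\infty)^{I_\infty}\to H^1_c(\Gm,F)\to H^1(\mathbb P^1,\iota_*F)\to0,
\]
and (D3) applies to its outer terms.

(ii) By the trace formula, the eigenvalues on $H^1_c$ are the $\beta_i$ together with the eigenvalues on $H^2_c$. By (D1) the latter have weight $w+2$, which does not occur in $H^1_c$. So $H^2_c=0$.
\end{proof}

\subsection{Slopes of additive twists}
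We need two facts on continuous finite-dimensional representations of the inertia group $I_\infty$ of the $x$-line.
\begin{enumerate}[(S1)]
\item If all slopes of $M$ equal $s$ and all slopes of $M'$ equal $s'$, then the slopes of $M\otimes M'$ are at most $\max(s,s')$, with equality when $s\ne s'$. Swan conductors are integers \cite[Ch.~1]{GKM}.
\item If $M$ is irreducible of slope $1$, then $M\otimes\Lpsi{-bx}$ has slopes $<1$ for some $b\in\Fpbar^\times$. This is the break-depression lemma \cite[8.5.7]{GKM}.
\end{enumerate}

\begin{lemma}\label{lem:slopes}
Every representation $M$ of $I_\infty$ can be written as
\[
M=M^+\oplus\bigoplus_{b\in\Fpbar}\Lpsi{bx}\otimes X_b,
\]
where $M^+$ has slopes $>1$ and each $X_b$ has slopes $<1$. For $a\in\Fpbar$,
\[
\Swan(M\otimes\Lpsi{ax})-\dim M=\big(\Swan M^+-\dim M^+\big)-\big(\dim X_{-a}-\Swan X_{-a}\big).
\]
Each of the two brackets is positive unless the representation in it is zero.
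\end{lemma}

\begin{proof}
Let $X_0$, $M^1$ and $M^+$ be the parts of $M$ of slopes $<1$, $=1$ and $>1$. The ramification group $I_\infty^{(1)}$ acts on $M$ through a finite quotient, and it acts trivially on precisely those representations whose slopes are $<1$. Applying (S2) to the composition factors of $M^1$, we see that $M^1$ restricts to $I_\infty^{(1)}$ as a direct sum of characters $\Lpsi{bx}$ with $b\ne0$. These characters extend to $I_\infty$, so their isotypic components are $I_\infty$-stable. This is the decomposition. By (S1), twisting by $\Lpsi{ax}$ preserves the slopes of $M^+$, and makes all slopes equal to $1$ in the summands with $b\ne-a$. The formula follows.
\end{proof}

\subsection{Kloosterman sheaves}
Put $\kl(x)=-\sum_{u\in\Fq^\times}\psi_q(u^{-1}+xu)$, a real number. The Kloosterman sheaf $\Kl$ on $\Gm$ has the following properties \cite[Sommes trig., \S7]{SGA}, \cite[4.1.1, 7.4.3, 10.4.5, 11.1]{GKM}.
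\begin{enumerate}[(K1)]
\item The direct image with compact supports of $\Lpsi{u^{-1}+xu}$ under $(u,x)\mapsto x$ is $\Kl[-1]$. The sheaf $\Kl$ is lisse of rank $2$ and pure of weight $1$, with trace function $\kl$.
\item $\Kl(0)$ is a single unipotent Jordan block, and Frobenius acts trivially on $\Kl(0)^{I_0}$.
\item Both slopes of $\Kl(\infty)$ are $\frac12$. After the substitution $x=s^2$, wild inertia acts on it as on $\Lpsi{2s}\oplus\Lpsi{-2s}$.
\item $\Ggeom(\Kl)=\SL_2$.
\end{enumerate}

\section{The family over the parameter torus}\label{sec:family}

In this section $n\ge1$. Let $\mathcal N$ be the tensor product, on $\Gm\times S_n$ with coordinates $(t,h)$, of $\Lpsi t$ and of the inverse images of $\Kl$ under the $n$ maps $(t,h)\mapsto h_it$. It is lisse of rank $2^n$ and pure of weight $n$. Write $\mathcal N_h$ for its restriction to $\Gm\times\{h\}$.

\begin{proposition}\label{prop:H}
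The sheaf $\mathcal H_n=R^1\pr_!\mathcal N$ on $S_n$ is lisse of rank $2^n$, and $R^i\pr_!\mathcal N=0$ for $i\ne1$. At $h\in S_n(\Fq)$, Frobenius has $r(n)$ eigenvalues of weight $n+1$ on $\mathcal H_n$. On the remaining part it is diagonalizable, with eigenvalues $q^k$ of multiplicity $m_{n,k}$, $0\le k\le n/2$.
\end{proposition}

\begin{proof}
By (K2), (K3) and (S1), $\mathcal N_h$ is unipotent at $0$ and has all slopes equal to $1$ at $\infty$. So $H^2_c(\Gm,\mathcal N_h)=0$ and $\Swan_0+\Swan_\infty=2^n$. The first assertion follows from (D5) and Lemma~\ref{lem:read}(i). The same lemma identifies the part of weights $\le n$ with $\mathcal N_h(0)^{I_0}$.

By (K2) and (D3), a lift of Frobenius at $0$ has eigenvalues $1$ and $q$ on each Kloosterman factor. Hence it is diagonalizable on $\mathcal N_h(0)$, where $q^k$ has multiplicity $\binom nk$. By (D3) again, an eigenvalue $q^k$ on the invariants belongs to a block of size $n+1-2k$ and starts the string $q^k,\dots,q^{n-k}$. Thus, for $k\le n/2$, exactly $\binom nk$ strings start at one of $1,q,\dots,q^k$, and $m_{n,k}$ start at $q^k$. There are $\binom n{\lfloor n/2\rfloor}$ strings in all, which leaves $r(n)$ eigenvalues of weight $n+1$.
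\end{proof}

Counting the blocks in this proof, and adding up their sizes, gives
\begin{equation}\label{eq:count}
\sum_{0\le k\le n/2}m_{n,k}=2^n-r(n),\qquad\sum_{0\le k\le n/2}(n+1-2k)\,m_{n,k}=2^n.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}, for all $n\ge1$]
Let $\pi\colon\mathcal Y\to S_n$ be the family of the $Y_h$, and put $\mathcal G_n=R^{n-1}\pi_!\Lpsi f(-1)$. We compute the direct image with compact supports, on $S_n$, of the sheaf
\[
\mathcal L_\psi\Big(f(u)+t\Big(1+\sum_ih_iu_i\Big)\Big),\qquad(u,t,h)\in\Gm^n\times\mathbb A^1\times S_n.
\]
The complex $R\Gamma_c(\mathbb A^1,\Lpsi{bt})$ is zero for $b\ne0$ and is $\Qlb(-1)[-2]$ for $b=0$. Integrating first over $t$, we find that the direct image is $R\pi_!\Lpsi f(-1)[-2]$. By (K1) and the K\"unneth formula, the open part $t\ne0$ contributes $\mathcal H_n[-n-1]$. The closed part $t=0$ contributes $\Qlb[-n]$, because $R\Gamma_c(\Gm,\Lpsi{u^{-1}})=\Qlb[-1]$. Excision now gives an exact sequence
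\[
0\to R^{n-2}\pi_!\Lpsi f(-1)\to\Qlb\to\mathcal H_n\to\mathcal G_n\to0,
\]
and shows that $R^i\pi_!\Lpsi f=0$ for $i\ne n-2,n-1$. The first term is zero by Artin vanishing and duality, since $Y_h$ is smooth and affine of dimension $n-1$. Therefore $\mathcal G_n=\mathcal H_n/\Qlb$ is lisse, and its eigenvalues are those of Proposition~\ref{prop:H} with the eigenvalue $1$ removed. Together with the trace formula, this proves Theorem~\ref{thmA}.

By (D1) and (D2), $\mathcal G_n$ has a weight filtration by lisse subsheaves. Let $\W_n$ be its quotient of weight $n+1$. On the graded piece of weight $2k\le n$, the Frobenius at every point of $S_n(\Fq)$ is the scalar $q^k$. By the Chebotarev density theorem this piece is $\Qlb(-k)^{\oplus m_{n,k}}$. Taking traces gives the formula for $A_n(h)$.
\end{proof}

For $n=1$ the variety $Y_h$ is the point $u=-1/h$, so $\W_1=\Lpsi{-h}(-1)$. For every $n$, the trace function of $\mathcal H_n$ is
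\begin{equation}\label{eq:T}
T_n(h):=-\sum_{t\in\Fq^\times}\psi_q(t)\prod_{i=1}^n\kl(h_it)=A_n(h)+P_n,\qquad P_n=\sum_{0\le k\le n/2}m_{n,k}q^k.
\end{equation}

\section{The coordinate boundary and the determinant}\label{sec:boundary}

Let $n\ge2$ and $c=(c_2,\dots,c_n)\in S_{n-1}(\Fq)$. The sheaf $F=\W_n|_{C_c}$ is lisse on $\Gm$ over $\Fq$, of rank $r(n)$ and weight $n+1$. Put $F_a=F\otimes\Lpsi{ax}$.

\subsection{Twisted sums along a line}
By definition $P_{n-1}=\sum_j\kappa_jq^{(n-j)/2}$. Pascal's rule gives $m_{n,k}=m_{n-1,k}+m_{n-1,k-1}$, and $m_{n-1,n/2}=0$ for even $n$. Hence, as polynomials in $q$,
\begin{equation}\label{eq:pascal}
(1+q)P_{n-1}=P_n+\kappa_1q^{(n+1)/2},
\end{equation}
where $\kappa_1=0$ for even $n$. Setting $q=1$ and using~\eqref{eq:count}, we obtain
\begin{equation}\label{eq:kappa}
r(n)=2r(n-1)+\kappa_1,\qquad\sum_j\kappa_j=2^{n-1}-r(n-1),\qquad\sum_jj\kappa_j=2^{n-1}.
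\end{equation}

\begin{lemma}\label{lem:key}
For $a\in\Fq$ with $a\ne1$,
\[
-\sum_{x\in\Fq^\times}\psi_q(ax)A_n(x,c)=A_{n-1}(c)+\kappa_1q^{(n+1)/2}+
\begin{cases}q\,A_{n-1}\big(\frac{ac}{a-1}\big),&a\ne0,\\[3pt]\sum_{j\ge2}\kappa_jq^{(n+4-j)/2},&a=0.\end{cases}
\]
\end{lemma}

\begin{proof}
For $t\ne0$, orthogonality gives
\[
-\sum_{x\ne0}\psi_q(ax)\kl(xt)=\sum_{u\ne0}\psi_q(u^{-1})\sum_{x\ne0}\psi_q\big(x(a+tu)\big)=1+q\,\psi_q(-t/a).
\]
Multiply by $-\psi_q(t)\prod_{i\ge2}\kl(c_it)$ and sum over $t\ne0$. After rescaling $t$ in the last term, we get
\[
-\sum_{x\ne0}\psi_q(ax)T_n(x,c)=T_{n-1}(c)+q\,T_{n-1}\Big(\frac{ac}{a-1}\Big).
\]
In both displays the last term is absent when $a=0$. Now substitute~\eqref{eq:T}, and collect the polynomial terms on the right. For $a\ne0$ they add up to $(1+q)P_{n-1}-P_n=\kappa_1q^{(n+1)/2}$, by~\eqref{eq:pascal}. For $a=0$ they add up to
\[
P_{n-1}+(q-1)P_n=q^2P_{n-1}-(q-1)\kappa_1q^{(n+1)/2}=\kappa_1q^{(n+1)/2}+\sum_{j\ge2}\kappa_jq^{(n+4-j)/2}.\qedhere
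\]
\end{proof}

Lemma~\ref{lem:key} holds over every finite extension of $\Fq$, so Lemma~\ref{lem:read}(ii) applies to $F_a$ for $a\ne1$. Thus $H^2_c(\Gm,F_a)=0$, and the eigenvalues on $H^1_c(\Gm,F_a)$ fall into three groups:
\begin{enumerate}[(E1)]
\item the $r(n-1)$ eigenvalues of $\W_{n-1}$ at $c$, which have weight $n$;
\item the number $q^{(n+1)/2}$, taken $\kappa_1$ times;
\item if $a\ne0$, a further $r(n-1)$ eigenvalues of weight $n+2$; if $a=0$, the numbers $q^{(n+4-j)/2}$ for $j\ge2$, each taken $\kappa_j$ times.
\end{enumerate}
By~\eqref{eq:kappa}, their total number is $r(n)$ if $a\ne0$, and $2^{n-1}$ if $a=0$.

\subsection{The local monodromy}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Step 1: the slopes at $\infty$.} Decompose $M=F(\infty)$ as in Lemma~\ref{lem:slopes}, and let $a\in\Fpbar\smallsetminus\{0,1\}$. Counting the eigenvalues over the field $\Fq(a)$, we get $\Swan_0(F)+\Swan_\infty(F_a)=r(n)=\dim M$ from Lemma~\ref{lem:read}(i). By Lemma~\ref{lem:slopes}, this says that
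\[
\Swan_0(F)+\big(\Swan M^+-\dim M^+\big)=\dim X_{-a}-\Swan X_{-a}.
\]
The left-hand side does not depend on $a$, and the right-hand side is zero for all but finitely many $a$. So both are zero for every $a\ne0,1$. Hence $M^+=0$, and $X_b=0$ for $b\ne0,-1$:
\begin{equation}\label{eq:infty}
F(\infty)=X_0\oplus\big(\Lpsi{-x}\otimes X_{-1}\big).
\end{equation}

\emph{Step 2: the point $0$.} Take $a=-1$, which lies in $\Fq\smallsetminus\{0,1\}$ because $p$ is odd. By~\eqref{eq:infty}, all slopes of $F_a(\infty)$ equal $1$, so it has no inertia invariants. Also $F_a(0)=F(0)$, compatibly with Frobenius. By Lemma~\ref{lem:read}(i), the eigenvalues on $F(0)^{I_0}$ are those of weight $\le n+1$ in our list, namely (E1) and (E2). By (D3), they correspond to $r(n-1)$ blocks of size $2$ and $\kappa_1$ blocks of size $1$. These blocks fill all of $F(0)$, by~\eqref{eq:kappa}. This proves~(i). The last assertion of (D3) also gives, for a lift $\phi$ of Frobenius at $0$,
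\begin{equation}\label{eq:detzero}
\det(\phi\mid F(0))=q^{r(n-1)+\kappa_1(n+1)/2}\,\det(\Frob_c\mid\W_{n-1})^2.
\end{equation}

\emph{Step 3: the blocks at $\infty$.} Take $a=0$. As $F$ is tame at $0$, counting the eigenvalues gives $\Swan_\infty(F)=2^{n-1}$. By Step~2, the groups (E1) and (E2) account for $F(0)^{I_0}$. So the eigenvalues on $F(\infty)^{I_\infty}$ are those of weight $\le n+1$ in (E3), that is, those with $j\ge3$. By (D3), the unipotent part $U$ of $F(\infty)$ has $\kappa_j$ blocks of size $j-2$ for each $j\ge3$. From~\eqref{eq:kappa},
\[
\dim U=\sum_{j\ge1}(j-2)\kappa_j+\kappa_1=r(n)-2^{n-1}.
\]
The other $2^{n-1}$ slopes of $F(\infty)$ are at most $1$ by~\eqref{eq:infty}, and their sum is $2^{n-1}$. So they all equal $1$. Thus $X_0=U$ and $\dim X_{-1}=2^{n-1}$, which proves~(ii).

\emph{Step 4: the determinant on the line.} By (i), the sheaf $\mathcal D=\det F\otimes\Lpsi{2^{n-1}x}$ extends to a lisse sheaf of rank one on $\mathbb A^1$. By (ii), its local monodromy at $\infty$ is $\det U\otimes\det X_{-1}$. By (S1) the slope of this character is an integer less than $1$, so it is tame. A lisse sheaf on $\mathbb A^1$ that is tame at $\infty$ is geometrically constant, and (iii) follows.
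\end{proof}

\begin{remark}
For $a=0$ and $n=2,3,4$, the weights in (E1)--(E3) are $(2,4)$, $(3,3,4,4)$ and $(4,4,4,4,4,4,6,6)$. They agree with those found numerically in \cite[\S9(e)]{E1}.
\end{remark}

\subsection{The determinant}

\begin{proof}[Proof of Theorem~\ref{thmD}(i)]
We show by induction on $n\ge1$ that, for all $q$ and all $h\in S_n(\Fq)$,
\begin{equation}\label{eq:det}
\det(\Frob_h\mid\W_n)=q^{(n+1)r(n)/2}\,\psi_q(\sigma_n(h)).
\end{equation}
This holds for $\W_1=\Lpsi{-h}(-1)$. Let $n\ge2$ and $h=(x,c)$. The sheaf $\mathcal D$ of Step~4 is geometrically constant on $\mathbb A^1$, so $\Frob_q$ acts by the same scalar on its stalks at $x$ and at $0$. By~\eqref{eq:detzero} and the induction hypothesis,
\[
\det(\Frob_h\mid\W_n)\,\psi_q(2^{n-1}x)=q^{r(n-1)+\kappa_1(n+1)/2+nr(n-1)}\,\psi_q\big(2\sigma_{n-1}(c)\big).
\]
The exponent of $q$ is $\frac{n+1}2(2r(n-1)+\kappa_1)=\frac{n+1}2r(n)$, and $2\sigma_{n-1}(c)-2^{n-1}x=\sigma_n(h)$. This proves~\eqref{eq:det}. The isomorphism of sheaves follows by the Chebotarev density theorem.

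The eigenvalues on $H^{n-1}_c(Y_h,\Lpsi f)$ are those of $\mathcal G_n$ at $h$ divided by $q$. So the product of those of weight $n-1$ is~\eqref{eq:det} divided by $q^{r(n)}$. Finally,~\eqref{eq:count} gives $\sum_kk\,m_{n,k}=n2^{n-1}-\frac{n+1}2r(n)$. Hence $\det(\Frob_h\mid\mathcal G_n)=q^{n2^{n-1}}\psi_q(\sigma_n(h))$, and division by $q^{2^n-1}$ gives the last formula.
\end{proof}

\section{The fourth moment}\label{sec:moment}

For $t=(t_1,\dots,t_4)\in(\Fq^\times)^4$ put $R(t)=\sum_{x\in\Fq^\times}\prod_{j=1}^4\kl(t_jx)$.

\begin{lemma}\label{lem:corr}
Suppose that $t_1+t_2=t_3+t_4$. Then $|R(t)|\le d(t)q^3+24q^{5/2}$, where $d(t)\le16$ always, $d(t)=0$ if $\{t_1,t_2\}\ne\{t_3,t_4\}$, and $d(t)=1$ if $\{t_1,t_2\}=\{t_3,t_4\}$ and $t_1\ne t_2$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal K=\bigotimes_j[\times t_j]^*\Kl$ has rank $16$ and weight $4$. It is tame at $0$, and its slopes at $\infty$ are at most $\frac12$. Let $d(t)=\dim H^2_c(\Gm,\mathcal K)$, which by (D2) is the dimension of its geometric invariants. Then $\dim H^1_c(\Gm,\mathcal K)\le8+d(t)\le24$, and the inequality follows from (D1) and the trace formula.

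Suppose that $d(t)>0$. By (K3), after the substitution $x=s^2$, wild inertia at $\infty$ acts on $\mathcal K$ through the characters $\Lpsi{2(\pm\sqrt{t_1}\pm\cdots\pm\sqrt{t_4})s}$. One of these must be trivial. So there are square roots $s_j$ of the $t_j$ with $s_1+s_2=s_3+s_4$. Squaring and subtracting $t_1+t_2=t_3+t_4$, we get $2s_1s_2=2s_3s_4$, and hence $t_1t_2=t_3t_4$. The pairs $\{t_1,t_2\}$ and $\{t_3,t_4\}$ have the same sum and product, so they coincide.

If they coincide, then geometrically $\mathcal K\cong(\Qlb\oplus\mathcal S_{t_1})\otimes(\Qlb\oplus\mathcal S_{t_2})$, where $\mathcal S_b=\Sym^2[\times b]^*\Kl$. By (K4), $\mathcal S_b$ is irreducible and self-dual, of rank $3$. Its nontrivial wild characters $\Lpsi{\pm4\sqrt b\,s}$ determine $b$. So $d(t)=1$ when $t_1\ne t_2$.
\end{proof}

\begin{proposition}\label{prop:moment}
For $n\ge3$,
\[
\sum_{h\in S_n(\Fq)}|A_n(h)|^4\le\big(2+O_n(q^{-1/2})\big)\,q^{3n+2}.
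\]
\end{proposition}

\begin{proof}
For $\mu\in\Fq$ put $T(h,\mu)=-\sum_{t\ne0}\psi_q(\mu t)\prod_i\kl(h_it)$. If $\mu\ne0$, this is $T_n(h/\mu)$. Adding the nonnegative terms with $\mu=0$, expanding the fourth power and using orthogonality in $\mu$, we find
\[
(q-1)\sum_h|T_n(h)|^4\le\sum_{\mu\in\Fq}\sum_h|T(h,\mu)|^4=q\sum_{t_1+t_2=t_3+t_4}R(t)^n.
\]
Apply Lemma~\ref{lem:corr} to the last sum. At most $2q^2$ tuples have $\{t_1,t_2\}=\{t_3,t_4\}$ and $t_1\ne t_2$. Fewer than $q$ have all entries equal. The remaining ones, at most $q^3$ in number, have $d(t)=0$. So the sum is at most
\[
2q^2\big(q^3+24q^{5/2}\big)^n+O_n\big(q^{3n+1}\big)+O_n\big(q^{3+5n/2}\big)=\big(2+O_n(q^{-1/2})\big)q^{3n+2},
\]
because $n\ge3$. Finally $A_n=O_n(q^{(n+1)/2})$ and $T_n-A_n=P_n=O_n(q^{n/2})$. Replacing $T_n$ by $A_n$ therefore changes the fourth moment by $O_n(q^{3n+3/2})$.
\end{proof}

\section{The monodromy groups}\label{sec:monodromy}

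Let $n\ge2$, let $V$ be the generic stalk of $\W_n$, and put $G=\Ggeom(\W_n)\subseteq\GL(V)$.

\begin{proposition}\label{prop:SL}
The group $G$ contains $\SL(V)$.
\end{proposition}

\begin{proof}
Since $r(n-1)\ge1$, Theorem~\ref{thmC}(i) provides a unipotent element $g\ne1$ of $G$. The Zariski closure of the group it generates is $\{\exp(z\log g):z\in\Qlb\}$, so $\Lie(G)\cap\mathfrak{sl}(V)\ne0$. If $n=2$, then by (D2) the group $G^0$ is a nontrivial connected semisimple subgroup of $\GL_2$, and so equals $\SL_2$.

Let $n\ge3$. The sheaf $\mathcal E=\End(\W_n)\otimes\End(\W_n)^\vee$ is pure of weight $0$, with trace function $q^{-2n-2}|A_n(h)|^4$. By (D2), the dimension of $H^{2n}_c(S_n,\mathcal E)$ is $e=\dim\End_G(\End V)$. By (D1) and the trace formula, there are numbers $\zeta_1,\dots,\zeta_e$ of absolute value $1$ such that, for $q=p^m$,
\[
q^{-3n-2}\sum_{h\in S_n(\Fq)}|A_n(h)|^4=\zeta_1^m+\cdots+\zeta_e^m+O_{n,p}(q^{-1/2}).
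\]
Along a suitable sequence $m\to\infty$ all the $\zeta_i^m$ tend to $1$. Hence $e\le2$, by Proposition~\ref{prop:moment}. The $G$-module $\End V=\Qlb\oplus\mathfrak{sl}(V)$ is semisimple by (D2), so $\mathfrak{sl}(V)$ must be irreducible. Its nonzero submodule $\Lie(G)\cap\mathfrak{sl}(V)$ is then all of $\mathfrak{sl}(V)$, and $G\supseteq\SL(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(ii) and (iii)]
The sheaf $\W_n^0$ is pure of weight $0$, and its geometric monodromy group is $G$. By Theorem~\ref{thmD}(i), $\det\W_n^0\cong\Lpsi{\sigma_n}$, a character of $\pi_1(S_n)$ with values in $\mu_p$. Together with Proposition~\ref{prop:SL}, this gives
\[
\SL(V)\subseteq G\subseteq\Garith(\W_n^0)\subseteq\{g\in\GL(V):\det(g)^p=1\}.
\]
As $p$ is odd, the linear form $\sigma_n$ is nonzero. So $\Lpsi{\sigma_n}$ is geometrically nontrivial, and $G\ne\SL(V)$. The first group has prime index $p$ in the last, and therefore the last three groups are equal.
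\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
By Theorem~\ref{thmD}(iii), (D4) applies to $\W_n^0$. Its trace function is $q^{-(n+1)/2}A_n(h)$, and $K_n$ is a maximal compact subgroup of $G(\mathbb C)$. This gives the first assertion. The second follows because $K_n$ is a finite union of cosets $z\,\mathrm{SU}(r(n))$, with $z$ a scalar of absolute value $1$.
\end{proof}

\end{document}
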